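# A short proof of Ford's bound for the Riemann and Hurwitz zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $|\zeta(\sigma+it)|\le 70\,t^{4(1-\sigma)^{3/2}}\log^{2/3}t$ for $t\ge3$ and $\frac12\le\sigma\le1$, together with the same bound for the Hurwitz zeta function. This contains Ford's theorem and Bellotti's refinement of it. Two elementary lemmas on nested intervals supply all the mean value estimates. The proof uses no primes, congruences, smooth numbers or computer calculations.

## 1. Introduction

The method of Vinogradov and Korobov gives bounds of the form
$$|\zeta(\sigma+it)|\le A\,t^{B(1-\sigma)^{3/2}}\log^{2/3}t\qquad(t\ge3,\ \tfrac12\le\sigma\le1).$$
Richert [R] obtained $B=100$. Ford [F, Theorem 1] obtained $(A,B)=(76.2,\,4.45)$, and also treated the Hurwitz zeta function $\zeta(\cdot,u)$. The best explicit pair I know of is Bellotti's $(70.6995,\,4.43795)$ [B], obtained by refining Ford's argument. I know of no other proof at this strength.

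Two related results do not contain Ford's theorem. Heath-Brown [H] gets a much smaller $B$ from the sharp Vinogradov mean value theorem, but loses a factor $t^\varepsilon$. The recently announced zero-free half-plane [O] concerns functions with Euler products, and so does not cover general $u$. Neither is used here.

**Theorem 1.** *Let $t\ge3$, $\frac12\le\sigma\le1$ and $0<u\le1$. Then both $|\zeta(\sigma+it)|$ and $|\zeta(\sigma+it,u)-u^{-\sigma-it}|$ are at most*
$$70\,t^{4(1-\sigma)^{3/2}}\log^{2/3}t .$$

As usual, this follows from an exponential sum estimate.

**Theorem 2.** *Let $N=2^n$ and $t=N^\lambda$, where $\lambda\ge\frac12$ and $n\ge600\lambda^2$ is an integer. For $0\le u\le1$ and integers $N'$ with $N<N'\le2N$, the sum $S=\sum_{N\le m<N'}(m+u)^{-it}$ satisfies*
$$|S|\le 2N^{1-1/(108\lambda^2)}.$$

### What is new

Ford shifts $m$ by a product $ab$ and needs two different mean value theorems. The first, for $a$, is proved by repeated efficient differencing. The second, for $b$, concerns incomplete systems in smooth numbers. These rest on explicit prime number estimates and on Wooley's theorem on simultaneous congruences. Small $\lambda$ needs further mean value iterations and an 84-row table. Three computer programs complete the proof.

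We replace this by two ideas.

1. **One variable at each scale.** A high moment is controlled by configurations with one variable at each of a sequence of nested scales (Lemma 3). An interpolating polynomial then locates the variables one at a time (Lemma 4). This quickly gives an explicit Vinogradov mean value theorem (Proposition 5), whose defect decays at the same rate as in [W] and [F, Theorem 3].

2. **The summation variable is the second variable.** Lemma 4 works over the reals and tolerates errors, so it also applies to sums of the reciprocal powers $(m+u)^{-j}$. We can therefore shift by a single variable $a$ and take a high moment in $m$ itself. The variable $b$ and the smooth numbers disappear.

The remaining ingredients are classical. The shift and the two applications of Hölder's inequality are Vinogradov's, and we use Fejér weights as in [F, Lemma 5.1]. Counting *pairs* of values of $m$ with close Taylor coefficients is the basis of Vinogradov's older method (see [F, §6]) and of [H]. Our nested scales descend from the diminishing ranges of Hardy, Littlewood and Vinogradov. Lemma 3 is a form of the broad–narrow argument of Bourgain and Guth; see [C] for its connection with the classical mean value theorem. Section 5 is van der Corput's method, and Section 6 follows the outline of [F, §7].

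We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. The only exponential sum estimate we quote is the following.

**Kusmin–Landau inequality** [L]. *If $\phi'$ is continuous and monotone on an interval $I$, and $0<\theta\le|\phi'|\le\frac12$ there, then $|\sum_{m\in I}e(\phi(m))|\le\cot(\pi\theta/2)\le1/\theta$.*

## 2. Two lemmas on nested intervals

Fix an integer $s\ge1$, a power of two $P\ge1$, and positive numbers $X_1,X_2,\dots$ with
$$X_1=P,\qquad X_l/X_{l+1}\in\{2,4,8,\dots\}\quad(l<s).$$
The values of $X_l$ for $l>s$ are unrestricted.

A *block* is a subset of $\{0,\dots,P-1\}$ of the form $\{a2^b,\dots,(a+1)2^b-1\}$, with integers $a,b\ge0$. A *chain* consists of an integer $p$ and blocks $J_1\supseteq\dots\supseteq J_s\ni p$ such that
$$|J_{l+1}|\le\max\bigl(1,\ |J_l|X_{l+1}/X_l\bigr)\qquad(l<s).$$

Given a chain, define sets $A_l$ as follows. If $|J_l|=1$, put $A_l=J_l$. Otherwise let $H_l$ be the half of $J_l$ containing $p$, and let $A_l$ be the set of points of $J_l$ at distance greater than $|J_l|/16$ from $H_l$. In the second case all later blocks lie in $H_l$. Put $\mathbf A=A_1\times\dots\times A_s$.

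The definitions give three facts.

* **(C1)** There are at most $P^2$ chains. Indeed, the sizes $|J_l|$ strictly decrease until they reach $1$, so a chain is determined by $p$ and a subset of $\{2,4,8,\dots,P\}$.
* **(C2)** If $|J_i|\ge2$, then $|J_i|\le|J_l|X_i/X_l$ for all $l\le i$. In particular $|J_i|\le X_i$.
* **(C3)** The sets $A_l$ with $|J_l|\ge2$ are nonempty, pairwise disjoint runs of consecutive integers, none containing $p$.

**Lemma 3.** *Let $\chi_0,\dots,\chi_{P-1}$ be complex random variables of modulus at most $1$. Suppose that, for every chain and every $\mathbf x\in\mathbf A$, at most $\Lambda$ vectors $\mathbf y\in\mathbf A$ satisfy $\mathbb E\prod_{l\le s}\chi_{x_l}\overline{\chi_{y_l}}\ne0$. Then*
$$\mathbb E\Bigl|\frac1P\sum_x\chi_x\Bigr|^{2s}\le\frac{2^{10s}P^2\Lambda}{X_1\cdots X_s}.$$

*Proof.* Put $F(J)=\sum_{x\in J}\chi_x$, $\psi(J)=|F(J)|^2/|J|$ and $\mu=P^{-1}\sum_x\chi_x$. We construct a chain for each outcome.

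Start with $I_1=\{0,\dots,P-1\}$, so that $\psi(I_1)=X_1|\mu|^2$. Given $I_l$, choose a block $J_l\subseteq I_l$ maximizing $\psi$. If $l<s$, split $J_l$ into blocks of size $\max(1,|J_l|X_{l+1}/X_l)$, and let $I_{l+1}$ be one with largest $|F|$. By the triangle inequality,
$$\psi(I_{l+1})\ge\psi(J_l)\frac{|I_{l+1}|}{|J_l|}\ge\psi(J_l)\frac{X_{l+1}}{X_l}.$$
Hence $\psi(J_l)\ge X_l|\mu|^2$ for all $l\le s$. Any $p\in J_s$ completes a chain.

If $|J_l|\ge2$, then $J_l\setminus A_l$ consists of $H_l$ and, when $|J_l|\ge16$, one block of size $|J_l|/16$. By maximality,
$$|F(A_l)|\ge\Bigl(1-\frac1{\sqrt2}-\frac14\Bigr)|F(J_l)|\ge2^{-5}|F(J_l)|.$$
Thus $\psi(A_l)\ge2^{-10}X_l|\mu|^2$, which also holds when $|J_l|=1$. So for every outcome,
$$|\mu|^{2s}\le\frac{2^{10s}}{X_1\cdots X_s}\sum_{\text{chains}}\frac1{|\mathbf A|}\prod_{l\le s}|F(A_l)|^2 .$$
On expanding the product, we see that each term of the sum has expectation at most $\Lambda$. Now apply (C1). ∎

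For $\mathbf x,\mathbf y\in\mathbf A$ and continuous $\phi$, write
$$\Delta_{\mathbf x,\mathbf y}(\phi)=\sum_{i\le s}\int_{y_i}^{x_i}\phi(v)\,dv .$$

**Lemma 4.** *Fix a chain. Let $\mathbf x,\mathbf y\in\mathbf A$ be distinct, let $l$ be the first index at which they differ, and put $Y=|J_l|$. Let $d\ge1$ be an integer and let $w:[0,P-1]\to[1,W]$ be continuous. Then there is a monic polynomial $Q$ of degree $d-1$, with all its roots in $[0,P-1]$, such that*
$$|x_l-y_l|\le\Bigl(\frac{16}Y\Bigr)^{d-1}|\Delta_{\mathbf x,\mathbf y}(Qw)|+16^{d-1}WY\prod_{i=1}^d\frac{X_{l+i}}{X_l}.\tag{1}$$

*Proof.* Let $D$ be the set of $i\le s$ with $l<i<l+d$ and $x_i\ne y_i$. By linear algebra there is a nonzero real polynomial $Q_1$ of degree at most $|D|$ such that $Q(v)=(v-p)^{d-1-|D|}Q_1(v)$ satisfies
$$\int_{y_i}^{x_i}Qw=0\qquad(i\in D).$$
By (C3) these intervals are disjoint and avoid $p$. So $Q_1$ has a root $\xi_i$ in each of them. Put $\xi_i=p$ for $i\notin D$. After scaling,
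$$Q(v)=\prod_{l<i<l+d}(v-\xi_i).$$
Only the terms $i=l$ and $i\ge l+d$ remain in $\Delta_{\mathbf x,\mathbf y}(Qw)$.

All roots of $Q$ lie in the convex hull of $H_l$. Between $x_l$ and $y_l$, therefore, $Q$ has constant sign and $|Q|\ge(Y/16)^{d-1}$. The term $i=l$ thus has modulus at least $|x_l-y_l|(Y/16)^{d-1}$.

The terms $i\ge l+d$ contribute nothing unless $l+d\le s$ and $|J_{l+d}|\ge2$. In that case their nondegenerate intervals are disjoint and lie in the convex hull of $J_{l+d}$. On this hull $|v-\xi_j|\le|J_j|$ for $l<j<l+d$. By (C2), their total has modulus at most
$$W\prod_{i=1}^d|J_{l+i}|\le WY^d\prod_{i=1}^d\frac{X_{l+i}}{X_l}.$$
The triangle inequality gives (1). ∎

## 3. Vinogradov's mean value

Let $k\ge2$ be an integer, put $K=k(k+1)/2$, and let $M\ge1$ be a power of two. Define
$$f(\boldsymbol\alpha)=\frac1M\sum_{0\le a<M}e(\alpha_1a+\dots+\alpha_ka^k).$$

**Proposition 5.** *If $\rho$ is a positive integer and $r=\rho K+k$, then*
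$$M^K\int_{[0,1]^k}|f|^{2r}\le2^{(4k+7)r+K(K+k)}M^{2+Ke^{-\rho}}.$$

*Proof.* Write $M=2^{n_1}$. Since $|f|\le1$, we may assume $n_1\ge K+k$. Define
$$n_{l+1}=n_l-1\quad(l<k),\qquad n_{l+1}=n_l-\lfloor n_l/K\rfloor\quad(l\ge k),$$
stopping at the first index $s\ge k$ with $n_s\le K+n_1e^{-\rho}$. The second rule gives $n_{l+1}-K\le(1-1/K)(n_l-K)$, so $s\le r$. Put $n_l=n_s$ for $l>s$, and set $P=M$ and $X_l=2^{n_l}$.

For $l<s$ we have $n_l>K$, and hence $1\le n_l-n_{l+1}\le n_l/K$. It follows that $n_l-n_{l+i}\le in_l/K$ for all $l,i\ge1$. Therefore
$$\Pi_l:=\prod_{i=1}^k\frac{X_{l+i}}{X_l}\ge\frac1{X_l}.$$

Take $\chi_x=e(\alpha_1x+\dots+\alpha_kx^k)$, with $\boldsymbol\alpha$ uniform on $[0,1]^k$. Fix a chain and $\mathbf x\in\mathbf A$. The vectors $\mathbf y$ counted in Lemma 3 have the same first $k$ power sums as $\mathbf x$. Any two of them, $\mathbf y$ and $\mathbf y'$, thus satisfy $\Delta_{\mathbf y,\mathbf y'}(Q)=0$ whenever $\deg Q<k$. If they first differ at $l$, then Lemma 4 (with $d=k$, $w=1$) and (C2) give
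$$|y_l-y_l'|\le16^{k-1}X_l\Pi_l.$$
So once $y_1,\dots,y_{l-1}$ are chosen, there are at most $1+16^{k-1}X_l\Pi_l\le2^{4k-3}X_l\Pi_l$ choices for $y_l$. Lemma 3 now gives
$$\int|f|^{2r}\le\int|f|^{2s}\le2^{(4k+7)s}M^2\prod_{l\le s}\Pi_l .$$
The product telescopes:
$$\prod_{l\le s}\Pi_l=\prod_{i=1}^k\frac{X_s^{\,i}}{X_1\cdots X_i}\le\Bigl(\frac{X_s}{X_k}\Bigr)^K\le\bigl(2^{K+k}M^{e^{-\rho}-1}\bigr)^K .$$
This proves the proposition. ∎

## 4. Proof of Theorem 2 for $\lambda\ge12$

Put
$$h=\lceil\lambda\rceil,\qquad k=2h,\qquad K=\tfrac12k(k+1),\qquad r=5K+k,\qquad s=\lceil\lambda^2/7\rceil .$$
Then $N^{6/13}\le t^{1/k}\le N^{1/2}$. Let $V$ be the power of two with $t^{1/k}/256<V\le t^{1/k}/128$, and put $M=N/V$. Since $n\ge600\lambda^2\ge86400$, we have
$$M\le256N^{7/13}\le N^{0.54},\qquad V^{-1}\le tV^{-k-1}\le256^{k+1}N^{-6/13}\le N^{-0.4}.\tag{2}$$

### Step 1. Shifting

For $0\le v\le N-1$, put
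$$z=z(v)=N+u+v\in[N,2N],\qquad\gamma_j(v)=\frac{(-1)^jt}{2\pi jz^j}\quad(1\le j\le k).$$
Replacing $m+u$ by $m+u+a$, for an integer $a\ge0$, changes $S$ by at most $2a$. For $0\le a<M$, Taylor's theorem shows that $(1+a/z)^{-it}$ differs from $e(\sum_j\gamma_j(v)a^j)$ by at most $tV^{-k-1}$. Averaging over $a$ and using (2), we get
$$\frac{|S|}N\le\delta+2N^{-0.4},\qquad\text{where}\quad\delta=\frac1N\sum_{0\le x<N}|f(\boldsymbol\gamma(x))|.\tag{3}$$

### Step 2. Separating the variables

Expand $f(\boldsymbol\alpha)^r=\sum_{\mathbf c}\nu(\mathbf c)e(\mathbf c\cdot\boldsymbol\alpha)$. Here $\nu$ is a probability measure on $\mathcal B=\{\mathbf c\in\mathbb Z^k:0\le c_j<rM^j\}$, and $\sum\nu(\mathbf c)^2=\int|f|^{2r}$.

Choose $\epsilon_x$ of modulus $1$ with $\epsilon_xf(\boldsymbol\gamma(x))^r\ge0$, and put
$$G(\mathbf c)=\frac1N\sum_{0\le x<N}\epsilon_x\,e(\mathbf c\cdot\boldsymbol\gamma(x)).$$
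Hölder's inequality gives $\delta^r\le\sum\nu(\mathbf c)G(\mathbf c)$. A second application, followed by Cauchy–Schwarz, gives
$$\delta^{2rs}\le\Bigl(\sum_{\mathbf c}\nu(\mathbf c)|G(\mathbf c)|^s\Bigr)^2\le\int|f|^{2r}\cdot\sum_{\mathbf c\in\mathcal B}|G(\mathbf c)|^{2s}.$$

For $b\ge1$, the function $\max(0,1-2b\|\theta\|)$ has Fourier coefficients
$$\omega_b(c)=\frac1{2b}\Bigl(\frac{\sin(\pi c/2b)}{\pi c/2b}\Bigr)^2.$$
These are nonnegative and sum to $1$. For $|c|\le b$ they are at least $2/(\pi^2b)\ge1/(5b)$. Now let $\mathbf c\in\mathbb Z^k$ be random, with independent coordinates $c_j$ of law $\omega_{rM^j}$. Then
$$\delta^{2rs}\le(5r)^kM^K\int|f|^{2r}\cdot\mathbb E|G(\mathbf c)|^{2s},\tag{4}$$
and
$$\mathbb E\,e(\mathbf c\cdot\boldsymbol\theta)\ne0\ \Longrightarrow\ \|\theta_j\|<\frac1{2rM^j}\quad(1\le j\le k).\tag{5}$$

### Step 3. The second mean value

Let $R$ be the power of two with $16N^{5/\lambda^2}\le R<32N^{5/\lambda^2}$. We apply Lemma 3 with
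$$P=N,\qquad X_l=NR^{1-l},\qquad\chi_x=\epsilon_x\,e(\mathbf c\cdot\boldsymbol\gamma(x)).$$

**Claim.** *We may take $\Lambda=1$.*

*Proof.* Suppose that, for some chain, distinct $\mathbf x,\mathbf y\in\mathbf A$ have $\mathbb E\prod\chi_{x_l}\overline{\chi_{y_l}}\neq0$. Write $\Delta=\Delta_{\mathbf x,\mathbf y}$. Then (5) applies to
$$\theta_j=\sum_{i\le s}\bigl(\gamma_j(x_i)-\gamma_j(y_i)\bigr)=\pm\frac t{2\pi}\Delta(z^{-j-1}).$$
The nondegenerate intervals of integration are disjoint by (C3). So for $j\ge h$ we have $|\theta_j|\le t/(2\pi jN^j)<\frac12$, and hence $|\theta_j|=\|\theta_j\|$. Therefore
$$|\Delta(z^{-j-1})|\le\frac1{tM^j}\qquad(h\le j\le k).\tag{6}$$

Let $l$ and $Y$ be as in Lemma 4, and write $Y=N^\beta$ with $0<\beta\le1$. We choose the degree according to this scale:
$$g=\frac\lambda2-1,\qquad d=\Bigl\lfloor\frac g{3/2-\beta}\Bigr\rfloor+1 .$$
Then $(\lambda-2)/3<d\le\lambda-1$, which gives $4\le d<h<4d$. Apply Lemma 4 with $w=(2N/z)^{h+d}$ and $W=2^{h+d}$. We show that both terms on the right of (1) are less than $\frac12$, contradicting $|x_l-y_l|\ge1$.

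*The first term.* If $\xi_1,\dots,\xi_{d-1}$ are the roots of $Q$, then
$$Qw=(2N)^{h+d}z^{-h-1}\prod_{i=1}^{d-1}\Bigl(1-\frac{z(\xi_i)}z\Bigr).$$
Expand the product. Since $h+d-1\le k$ and $z(\xi_i)\le2N$, (6) gives
$$|\Delta(Qw)|\le\frac{(2N)^{h+d}(1+2V)^{d-1}}{tM^h}.$$
We have $1+2V\le3V$, $(2V)^h\le64^{-h}t^{1/2}$ and $96V\le N^{1/2}$. So the first term of (1) is at most
$$\frac{2N(2V)^h}t\Bigl(\frac{96NV}Y\Bigr)^{d-1}\le2\cdot64^{-h}N^{-g+(3/2-\beta)(d-1)}\le2\cdot64^{-h}<\frac12 .$$

*The second term.* The AM–GM inequality gives $2\beta(\frac32-\beta)^2\le1$ and $\beta(\frac32-\beta)\le\frac9{16}$. Since $d>g/(\frac32-\beta)$ and $\lambda\ge12$, it follows that
$$\frac{d(d+1)}2\ge\beta\Bigl(g^2+\frac{8g}9\Bigr)=\beta\Bigl(\frac{\lambda^2}4-\frac{5\lambda}9+\frac19\Bigr)\ge\frac{\beta\lambda^2}5 .$$
Hence $R^{d(d+1)/2}\ge16^{d(d+1)/2}Y\ge2^{10d}Y$. The second term of (1) is therefore
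$$16^{d-1}2^{h+d}YR^{-d(d+1)/2}\le2^{-d}<\frac12.$$
This proves the claim. ∎

Since $n\ge600\lambda^2$, we have $R\le N^{5.01/\lambda^2}$ and $2^{10}\le N^{0.001}$. Also $s-1<\lambda^2/7$. Lemma 3 now yields
$$\mathbb E|G(\mathbf c)|^{2s}\le2^{10s}N^{2-s}R^{s(s-1)/2}\le N^{2-s(0.999-5.01/14)}\le N^{2-0.64s}.\tag{7}$$

### Step 4. Collecting exponents

Put $\eta=\lambda^2/144\ge1$. From $k\le2\lambda+2$ and $K\le(\lambda+1)(2\lambda+3)$ we get
$$k\le26\eta,\qquad K\le351\eta,\qquad r\le1781\eta .$$
Also $n\ge86400\eta$, and $5r\le2^k$ because $k\ge24$. By Proposition 5 with $\rho=5$, and by (2),
$$(5r)^kM^K\int|f|^{2r}\le2^{(26^2+111\cdot1781+351\cdot377)\eta^2}\,N^{0.54(2+351e^{-5})\eta}\le N^{3.83\eta}\,N^{2.36\eta}.$$
Here we used $26^2+111\cdot1781+351\cdot377=330694<3.83\cdot86400$.

Insert this and (7) into (4). Since $0.4s\ge0.4\cdot144\eta/7>8.2\eta$, we obtain
$$\delta^{2rs}\le N^{8.19\eta-0.64s}\le N^{-0.24s}.$$
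Finally, $r/0.12\le1781\eta/0.12<104\lambda^2$, so $\delta\le N^{-1/(104\lambda^2)}$. Together with (3), this proves Theorem 2 for $\lambda\ge12$. ∎

## 5. Proof of Theorem 2 for $\frac12\le\lambda\le12$

Ordinary differencing suffices in this range.

**Lemma 6.** *Let $T\ge1$, and let $b,q$ be positive integers with $bT\le N/3$. Let $\phi$ be smooth and real on an interval $I$ containing at most $N$ integers. Suppose that $\phi^{(q)}$ is monotone and*
$$T/N\le b^{q-1}|\phi^{(q)}|\le\tfrac12T^{2^{2-q}-2}\quad\text{on }I.$$
*Then $|\sum_{m\in I}e(\phi(m))|\le2NT^{-2^{1-q}}$.*

*Proof.* The case $q=1$ is the Kusmin–Landau inequality. Assume the lemma for $q$, let $\phi$ satisfy the hypotheses for $q+1$, and put $U=T^{2^{1-q}}\le T$.

For an integer $1\le j<U$, put $\phi_j(v)=\phi(v+bj)-\phi(v)$ on $I\cap(I-bj)$. Since
$$\phi_j^{(q)}(v)=\int_0^{bj}\phi^{(q+1)}(v+\xi)\,d\xi,$$
the function $\phi_j$ satisfies the hypotheses for $q$. Hence $|\sum_me(\phi_j(m))|\le2N/U$.

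Extend $e(\phi(m))$ by zero outside $I$, average over the shifts $bj$ with $0\le j<U$, and apply Cauchy–Schwarz. This gives
$$\Bigl|\sum_{m\in I}e(\phi(m))\Bigr|^2\le(N+bU)\Bigl(\frac NU+\frac{2N}U\Bigr)\le\frac{4N^2}U,$$
which is the assertion for $q+1$. ∎

Take $\phi(v)=-\frac t{2\pi}\log(v+u)$ on $[N,N'-1]$. Its derivatives are monotone, and
$$|\phi^{(q)}(v)|=\frac{(q-1)!\,t}{2\pi(v+u)^q}.$$

If $\frac12\le\lambda\le1$, then $N^{-1/2}/(4\pi)\le|\phi'|\le\frac12$ and $N\ge2^{150}$. The Kusmin–Landau inequality gives $|S|\le4\pi N^{1/2}\le2N^{26/27}$, which is enough.

If $1<\lambda\le12$, take
$$q=\lceil\lambda+\tfrac23\rceil,\qquad T=N^{0.3},\qquad b=\bigl\lceil N^{(q-\lambda-2/3)/(q-1)}\bigr\rceil.$$
Then $2\le q\le13$ and $b\le2N^{1/2}$. Since $N\ge2^{600}$, we have $bT\le N/3$. Using also $2^{12}\,12!/(2\pi)<2^{39}$, we find
$$N^{-0.7}\le2^{-16}N^{-2/3}\le b^{q-1}|\phi^{(q)}|\le2^{39}N^{-2/3}\le\tfrac12N^{-0.6}.$$
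So Lemma 6 gives $|S|\le2N^{1-0.3\cdot2^{1-q}}$.

The function $2^{q-1}/(q-\frac53)^2$ is log-convex on $[2,13]$. It equals $18$ at $q=2$ and is less than $32$ at $q=13$. Since $\lambda>q-\frac53$, we conclude that $2^{q-1}\le32\lambda^2<0.3\cdot108\lambda^2$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 1

In this section $s=\sigma+it$. For $0\le u\le1$, let $Z(s)$ be the analytic continuation of $\sum_{m\ge1}(m+u)^{-s}$. It equals $\zeta(s)$ when $u=0$, and $\zeta(s,u)-u^{-s}$ otherwise. Put
$$L=\log^{2/3}t>1,\qquad y=(1-\sigma)L,\qquad x_0=6\sqrt y,\qquad E=e^{4y^{3/2}}=t^{4(1-\sigma)^{3/2}}.$$
We must show that $|Z(s)|\le70EL$. We use the identity
$$e^{xy-x^3/108}=E\,e^{-(x-x_0)^2(x+2x_0)/108}.\tag{8}$$
Let $N_0$ be the least power of two that is at least $e^{7.5L}$. Let $N_1$ be the least power of two exceeding $t^2$.

**Truncation.** With $z=N_1+u\in[t^2,2t^2+1]$, Euler summation gives
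$$Z(s)-\sum_{1\le m<N_1}(m+u)^{-s}=\frac{z^{1-s}}{s-1}+\frac{z^{-s}}2-s\int_{N_1}^\infty\frac{\{v\}-\frac12}{(v+u)^{s+1}}\,dv .$$
As $\sigma\ge\frac12$ and $t\ge3$, this has modulus at most $\bigl(\sqrt{2t^2+1}+\frac12+|s|\bigr)/t<3$.

**The terms $m<\min(N_0,N_1)$.** If $L\ge7$, then $N_0\le2e^{7.5L}\le e^{7.6L}$. If $L<7$, then $N_1\le2e^{2L^{3/2}}\le e^{6L}<N_0$. In both cases, by (8), these terms contribute at most
$$1+\int_1^{e^{7.6L}}v^{-\sigma}dv=1+L\int_0^{7.6}e^{xy}dx\le1+EL\int_0^{7.6}e^{x^3/108}dx\le1+49EL .$$
For the last step, termwise integration gives
$$\int_0^{7.6}e^{x^3/108}dx=7.6\sum_{j\ge0}\frac{(7.6^3/108)^j}{j!\,(3j+1)}<7.6\cdot6.4<49,$$
since the terms $j\le9$ sum to less than $6.38$ and the rest to less than $0.02$.

If $L<7$, there are no other terms, and $|Z(s)|\le4+49EL<70EL$. Assume from now on that $L\ge7$.

**The terms $N_0\le m<N_1$.** Split these into ranges $[N,2N)$ with $N=2^n=e^{xL}$. Here $x\ge7.5$ and $N\le t^2$. Thus $\lambda=\log t/\log N\ge\frac12$, and $n/\lambda^2=x^3/\log2>600$. By Theorem 2, partial summation and (8), each range contributes at most
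$$2N^{1-\sigma-1/(108\lambda^2)}=2e^{xy-x^3/108}\le2E\,e^{-(x-x_0)^2/14.4}.$$
The values of $x$ are spaced $(\log2)/L$ apart. The sum of a nonnegative unimodal function over such points is at most its maximum plus $L/\log2$ times its integral. So these ranges contribute at most
$$2E\Bigl(1+\frac{L\sqrt{14.4\pi}}{\log2}\Bigr)\le(2+19.5L)E .$$

Adding the three contributions gives $|Z(s)|\le(6+68.5L)E\le70EL$. This proves Theorem 1. ∎
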